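\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{thr}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{con}{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\begin{center}\Large
A short proof of the embedding criteria\\
for Weyl--Nikol'skii and Lipschitz classes
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the eight criteria of Simonov and Tikhonov for
embeddings between generalized Lipschitz and Weyl--Nikol'skii classes in $L_p$,
$1\le p\le\infty$. Sufficiency follows from one square function formula for
$1<p<\infty$ and from one summation by parts for $p=1,\infty$. Necessity is
proved for all parameters at once by three test functions. The theorem is
proved in full for fractional moduli of smoothness with positive steps. With
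steps of both signs, as in the original definition, it is proved apart from two
exceptional cases, in which we show that it is false.
\end{abstract}

\section{Introduction}

{\sf Background.}
How smooth must a periodic function be if its derivative, or its conjugate, is
to have a prescribed smoothness? For $0<\gamma<1$, two classical answers are
\[
\text{(A)}\ \ f^{(r)}\in\mathrm{Lip}\,\gamma\iff
\omega_{r+1}(f,t)=O(t^{r+\gamma}),\qquad
\text{(B)}\ \ f\in\mathrm{Lip}\,\gamma\implies\tilde f\in\mathrm{Lip}\,\gamma,
\]
due to Zygmund and Privalov respectively. Replacing powers by arbitrary
majorants leads to embedding problems, which were studied by Bary and Stechkin,
Ge\u\i t and Il'yasov, among others; see \cite[\S\S1, 6]{ST} for the history.
Simonov and Tikhonov \cite[Theorem 1]{ST} found necessary and sufficient
conditions for a wide family of generalized derivatives.

For ordinary fractional derivatives and $1<p<\infty$, the corresponding upper
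estimates have short proofs based on Holmstedt's formulas \cite{Tr,GOTT}.
Further inequalities for generalized derivatives are given in \cite{Ju}. We
know of no proof of the complete criterion other than that of \cite{ST}.

\smallskip\noindent
{\sf Multipliers.}
We work with $2\pi$-periodic functions, normalized Lebesgue measure and
$L_\infty=C$, and write $\|\cdot\|=\|\cdot\|_p$. Functions may take complex
values. This does not affect the embeddings, since membership in each class
below is decided by the real and imaginary parts separately. For a positive
sequence $\mu$ and $\gamma\in\mathbb R$, put
\[
M(\mu,\gamma)f\sim\sum_{k\ne0}\mu_{|k|}\,e^{i\pi\gamma\sgn k/2}\,
\hat f(k)e^{ikx}.
\]
Then $D^a=M(k^a,a)$ is the Weyl derivative, and $T=M(\lambda,\beta)$ is the
$(\lambda,\beta)$-derivative.

\smallskip\noindent
{\sf Moduli of smoothness and function classes.}
For $a>0$, let
$\Delta_h^af(x)=\sum_{\nu\ge0}(-1)^\nu\binom a\nu f(x+(a-\nu)h)$ and
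\[
\omega_a(f,t)=\sup_{0<h\le t}\|\Delta_h^af\|,\qquad
\omega_a^*(f,t)=\sup_{|h|\le t}\|\Delta_h^af\|.
\]
Call $w\ge0$ an \emph{$a$-majorant} if $w(t)$ is non-decreasing and
$t^{-a}w(t)$ is non-increasing. Let $\Phi_a$ be the set of $a$-majorants with
$w(+0)=0$. For $\omega\in\Phi_a$ and $\varphi\in\Phi_\alpha$, define
\begin{gather*}
H_a^p[\omega]=\{f\in L_p:\ \omega_a(f,t)=O(\omega(t))\},\qquad
W_p^{\lambda,\beta}=\{f\in L_p:\ Tf\in L_p\},\\
W_p^{\lambda,\beta}H_\alpha[\varphi]
=\{f\in W_p^{\lambda,\beta}:\ Tf\in H_\alpha^p[\varphi]\}.
\end{gather*}

The two moduli are equivalent if $a\in\mathbb N$ or $1<p<\infty$, but not
otherwise. The definition in \cite{ST} is that of $\omega_a^*$. However,
Lemma~3.1 there, on which the sufficiency proof rests, holds in general only
for $\omega_a$. We therefore treat both moduli: Theorem~\ref{main} concerns
$\omega_a$, and Theorem~\ref{both} concerns $\omega_a^*$.

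\smallskip\noindent
{\sf The method and the plan of the paper.}
The simplification has three sources.
\begin{enumerate}
\item The four criteria involving series are written with a single sequence of
weights. One elementary estimate for these weights (Lemma~\ref{weights}) is
used for both sufficiency and necessity.
\item For $p=1,\infty$, a single inequality (Lemma~\ref{abel}), applied to $T$
and to its inverse, gives all four sufficiency statements. No theorem on
conjugate functions is needed.
\item The majorant is expanded once into elementary majorants
(Lemma~\ref{atoms}). The main test function has only positive frequencies, so
the phases $\pi\alpha/2$ and $\pi\beta/2$ play no role for it. One further
function accounts for conjugation in both $L_1$ and $C$. This replaces the
eight steps, with their subcases, of \cite[\S4]{ST}.
\end{enumerate}

Several ingredients are not ours. As in \cite{ST}, we use the realization of
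the modulus (see \cite{DHI}, and \cite{BDGS,Ta} for the fractional
inequalities behind it), square functions with Minkowski's inequality, Abel's
transformation of de la Vall\'ee Poussin sums, and test functions made of
lacunary terms or of kernels. Step~3 in Section~4 is essentially the argument
of \cite{ST}. Lemma~\ref{bern} is Bernstein's argument for absolute
convergence. Lemma~\ref{atoms} is a standard device of interpolation theory
\cite[\S5.4]{BL}, and the equivalence of members of $\Phi_a$ to moduli of
smoothness is due to Tikhonov \cite{Ti}. No result of \cite{ST} is assumed.

Section~2 contains the statements. Sufficiency is proved in Section~3 and
necessity in Section~4. Section~5 gives a corollary and treats $\omega_a^*$,
and Section~6 contains two remarks.

\section{The embedding criteria}

We write $\triangle\mu_n=\mu_n-\mu_{n+1}$. A sequence is convex if
$\triangle^2\mu_n\ge0$ for all $n$, and concave if $\triangle^2\mu_n\le0$ for
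all $n$. As in the definitions above, a majorant attached to a modulus of
order $a$ belongs to $\Phi_a$.

\begin{thr}[Simonov and Tikhonov]\label{main}
Let $\alpha>0$, $\beta\in\mathbb R$ and $\rho\ge0$. Suppose that $\lambda_n>0$
is non-decreasing and that $n^{-\rho}\lambda_n$ is non-increasing.

\noindent{\bf I.} Let $1<p<\infty$ and $\theta=\min(2,p)$. Then
\begin{align}
H^p_{\alpha+\rho}[\omega]\subset W_p^{\lambda,\beta}
&\iff\sum_{n\ge1}(\lambda_{n+1}^\theta-\lambda_n^\theta)\,
\omega^\theta(\tfrac1n)<\infty,\label{1}\\
H^p_{\alpha+\rho}[\omega]\subset W_p^{\lambda,\beta}H_\alpha[\varphi]
&\iff n^{-\alpha\theta}\sum_{\nu=1}^n\nu^{(\alpha+\rho)\theta}
\triangle(\nu^{-\rho\theta}\lambda_\nu^\theta)\,\omega^\theta(\tfrac1\nu)
+\lambda_{n+1}^\theta\omega^\theta(\tfrac1{n+1})\notag\\
&\qquad+\sum_{\nu\ge n+2}(\lambda_{\nu+1}^\theta-\lambda_\nu^\theta)\,
\omega^\theta(\tfrac1\nu)=O\bigl(\varphi^\theta(\tfrac1{n+1})\bigr),\label{2}\\
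W_p^{\lambda,\beta}\subset H^p_{\alpha+\rho}[\omega]
&\iff 1/\lambda_n=O\bigl(\omega(\tfrac1n)\bigr),\label{3}\\
W_p^{\lambda,\beta}H_\alpha[\varphi]\subset H^p_{\alpha+\rho}[\omega]
&\iff\varphi(\tfrac1n)/\lambda_n=O\bigl(\omega(\tfrac1n)\bigr).\label{4}
\end{align}
{\bf II.} Let $p=1$ or $p=\infty$. Put $r=\rho$ if $\beta-\rho\in2\mathbb Z$,
and take any $r>\rho$ otherwise. Write
\[
\Lambda_\nu=\bigl|\cos\tfrac{\pi\beta}2\bigr|(\lambda_{\nu+1}-\lambda_\nu)
+\bigl|\sin\tfrac{\pi\beta}2\bigr|\,\lambda_\nu/\nu.
\]
{\rm(a)} If $\lambda$ is convex or concave, then
\begin{equation}\label{5}
H^p_{\alpha+\rho}[\omega]\subset W_p^{\lambda,\beta}
\iff\sum_{n\ge1}\Lambda_n\,\omega(\tfrac1n)<\infty.
\end{equation}
If also $n^{-r}\lambda_n$ is convex, then
\begin{align}
H^p_{\alpha+r}[\omega]\subset W_p^{\lambda,\beta}H_\alpha[\varphi]
&\iff n^{-\alpha}\sum_{\nu=1}^n\nu^{\alpha+r}
\triangle(\nu^{-r}\lambda_\nu)\,\omega(\tfrac1\nu)
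+\lambda_{n+1}\omega(\tfrac1{n+1})\notag\\
&\qquad+\sum_{\nu\ge n+2}\Lambda_\nu\,\omega(\tfrac1\nu)
=O\bigl(\varphi(\tfrac1{n+1})\bigr).\label{6}
\end{align}
{\rm(b)} Let $1/\lambda$ be convex and, if $\beta\notin2\mathbb Z$, let
$\sum_{\nu>n}(\nu\lambda_\nu)^{-1}\le C/\lambda_n$. Then
\begin{equation}\label{7}
W_p^{\lambda,\beta}\subset H^p_{\alpha+\rho}[\omega]
\iff1/\lambda_n=O\bigl(\omega(\tfrac1n)\bigr).
\end{equation}
If also $n^r/\lambda_n$ is convex or concave, then
\begin{equation}\label{8}
W_p^{\lambda,\beta}H_\alpha[\varphi]\subset H^p_{\alpha+r}[\omega]
\iff\varphi(\tfrac1n)/\lambda_n=O\bigl(\omega(\tfrac1n)\bigr).
\end{equation}
\end{thr}

\begin{thr}\label{both}
Theorem~\ref{main} remains true when the classes are defined by $\omega_a^*$,
with two exceptions, both requiring $\beta-\rho\in2\mathbb Z$:
\[
\eqref{6}\text{ with }\alpha\notin\mathbb N,\ \alpha+\rho\in\mathbb N;\qquad
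\eqref{8}\text{ with }\alpha\in\mathbb N,\ \alpha+\rho\notin\mathbb N.
\]
For every such pair $(\alpha,\rho)$, the statement concerned is false for
$\lambda_n=n^\rho$, $\beta=\rho$, both for $p=1$ and for $p=\infty$.
\end{thr}

\section{Sufficiency in Theorem 1}

The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on $p$ and
on the fixed sequences, orders and phases. We write $A\asymp B$ if
$A\lesssim B\lesssim A$. A majorant is either positive or identically zero. In
the latter case its class consists of the constants and the theorem is
obvious, so we assume that $\omega,\varphi>0$.

Call a positive sequence $\mu$ \emph{tame} if
$|\log(\mu_{k+1}/\mu_k)|\lesssim1/k$. Then $|\triangle\mu_k|\lesssim\mu_k/k$,
and $\mu_k\asymp\mu_l$ for $k\asymp l$. Products and real powers of tame
sequences are tame. The sequences $\lambda_k$, $k$ and
\[
\chi_N(k)=\min(1,k/N)
\]
are tame, the last one uniformly in $N\in\mathbb N$.

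Put $r=\rho$ in all statements except \eqref{6} and \eqref{8}, and let
$s=\alpha+r$. For $p=1,\infty$, put $\theta=1$. Let $\kappa=1$ if
$p\in\{1,\infty\}$ and $\beta\notin2\mathbb Z$, and let $\kappa=0$ otherwise.
For $N\in\mathbb N$, define
\[
y_{N,\nu}=\begin{cases}
N^{-\alpha\theta}\nu^{s\theta}\triangle(\nu^{-r\theta}\lambda_\nu^\theta),
&\nu<N,\\
\lambda_N^\theta,&\nu=N,\\
\lambda_{\nu+1}^\theta-\lambda_\nu^\theta+\kappa\lambda_\nu/\nu,&\nu>N,
\end{cases}
\qquad
\Omega_N[w]=\Bigl(\sum_{\nu\ge1}y_{N,\nu}\,w^\theta(\tfrac1\nu)\Bigr)^{1/\theta}.
\]
These weights are non-negative. Since $\lambda$ is tame,
$\Lambda_\nu\asymp\lambda_{\nu+1}-\lambda_\nu+\kappa\lambda_\nu/\nu$ in
Part~II. Hence the conditions in \eqref{1} and \eqref{5} say that
$\Omega_1[\omega]<\infty$. Those in \eqref{2} and \eqref{6} say that
$\Omega_N[\omega]=O(\varphi(1/N))$, with $N=n+1$, and they imply
$\Omega_1[\omega]<\infty$.

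\begin{lemma}\label{weights}
For all $k,N\in\mathbb N$,
\[
\sum_{\nu\ge1}y_{N,\nu}\,\chi_\nu(k)^{s\theta}\asymp
\bigl(\lambda_k\chi_N(k)^\alpha\bigr)^\theta
+\kappa\sum_{N<\nu\le k}\frac{\lambda_\nu}\nu.
\]
\end{lemma}

\begin{proof}
Replacing $\lambda,\alpha,r$ by $\lambda^\theta,\alpha\theta,r\theta$, we may
assume that $\theta=1$. Let $A=\min(k,N)$ and $B=\max(k,N)$. The terms with
$A\le\nu\le B$ telescope. For $k\le N$ their sum is $\lambda_k(k/N)^\alpha$.
For $k>N$ it is
\[
\lambda_N+(\lambda_{k+1}-\lambda_{N+1})+\kappa\sum_{N<\nu\le k}\lambda_\nu/\nu,
\]
and $\lambda_N+(\lambda_{k+1}-\lambda_{N+1})\asymp\lambda_k$ because
$\lambda_N\asymp\lambda_{N+1}$. By tameness and the monotonicity of
$\lambda_\nu$ and $\nu^{-r}\lambda_\nu$, the other terms contribute at most a
constant times
\[
N^{-\alpha}\sum_{\nu<A}\nu^{\alpha-1}\lambda_\nu
+\sum_{\nu>B}\frac{\lambda_\nu}\nu\Bigl(\frac k\nu\Bigr)^s
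\lesssim\lambda_k\Bigl(\frac AN\Bigr)^\alpha
+\lambda_k\Bigl(\frac kB\Bigr)^\alpha=2\lambda_k\chi_N(k)^\alpha.\qedhere
\]
\end{proof}

\begin{lemma}\label{bern}
Let $R\ge1$. Suppose that $m(k)=0$ for $|k|\ge R$ and that
$|m(k+1)-m(k)|\le A/R$ for all $k\in\mathbb Z$. Then $K=\sum m(k)e^{ikx}$
satisfies $\|K\|_1\lesssim A$. In particular, the multiplier $m$ has norm
$\lesssim A$ in every $L_p$.
\end{lemma}

\begin{proof}
We have $|m|\lesssim A$. By Parseval's identity, $\|K\|_2\lesssim AR^{1/2}$
and $\|(1-e^{ix})K\|_2\lesssim AR^{-1/2}$. Hence, on $[-\pi,\pi]$,
$\|K\|_1\le\|(1+R|x|)^{-1}\|_2\,\|(1+R|x|)K\|_2\lesssim A$.
\end{proof}

Let $\eta(\xi)=\min\{1,(2-2|\xi|)_+\}$, and let $V_N$ be the multiplier
$\eta(k/N)$. By Lemma~\ref{bern}, the operators $V_N$ are uniformly bounded.
They reproduce polynomials of degree at most $N/2$, so $V_Nf\to f$ in $L_p$.
Note that $V_1f=\hat f(0)$. The Fourier partial sums are denoted by $S_N$.

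We use the following classical results. The Jackson--Stechkin theorem
\cite[Ch.~7]{DL} states that, for integers $l\ge1$ and $n\ge0$, the distance
in $L_p$ from $f$ to the polynomials of degree at most $n$ is
$\lesssim\omega_l(f,1/(n+1))$. For $1<p<\infty$ we also need three theorems
from \cite[Chs.~VII, XV]{Z}:
\begin{itemize}
\item (M.~Riesz) The operators $M(1,\gamma)$ and $S_N$ are uniformly bounded.
\item (Littlewood--Paley) $\|f-\hat f(0)\|\asymp
\|(\sum_{j\ge0}|\delta_jf|^2)^{1/2}\|$, where $\delta_jf$ is the part of the
Fourier series with $2^j\le|k|<2^{j+1}$.
\item (Marcinkiewicz) A bounded sequence whose variations on the intervals
$\pm[2^j,2^{j+1}]$ are uniformly bounded is a multiplier of $L_p$, with norm
controlled by these two bounds.
\end{itemize}

\begin{lemma}\label{real}
Let $a>0$, $f\in L_p$, and let $P$ be a polynomial of degree at most $N$. Then
\begin{gather}
\|\Delta_h^aP\|\lesssim\min(1,N|h|)^a\|P\|,\qquad h\in\mathbb R,\label{poly}\\
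\omega_a(f,1/N)\asymp\|f-V_Nf\|+N^{-a}\|D^aV_Nf\|.\label{re}
\end{gather}
For $1<p<\infty$, one may replace $V_N$ by $S_N$ in \eqref{re}.
\end{lemma}

\begin{proof}
The operators $\Delta_h^a$ are uniformly bounded, because
$\sum|\binom a\nu|<\infty$. Their symbols are $e^{ikah}(1-e^{-ikh})^a$, of
modulus $|2\sin(kh/2)|^a$. For $h>0$ and $|kh|\le2$, this symbol is the symbol
of $h^aD^a$ multiplied by $\psi(kh)$, where
\[
\psi(\xi)=e^{ia\xi/2}\Bigl(\frac{\sin(\xi/2)}{\xi/2}\Bigr)^a
\]
is smooth and does not vanish on $[-2,2]$. Lemma~\ref{bern}, applied to
$\psi(kh)^{\pm1}\eta(kh/2)$, gives
\[
\|\Delta_h^aP\|\asymp h^a\|D^aP\|,\qquad0<h\le1/N.
\]
Comparison with $h=1/N$ yields \eqref{poly} for $h>0$. The reflection
$x\mapsto-x$ gives it for $h<0$.

For an integer $l>a$ we have $\Delta_h^l=\Delta_h^{l-a}\Delta_h^a$, so
$\omega_l\lesssim\omega_a$. Also $\omega_l(f,2t)\le2^l\omega_l(f,t)$. The
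Jackson--Stechkin theorem therefore gives $\|f-P\|\lesssim\omega_a(f,1/N)$ for
$P=V_Nf$, and for $P=S_Nf$ if $1<p<\infty$. It remains to note that
$|\omega_a(f,1/N)-\omega_a(P,1/N)|\lesssim\|f-P\|$ and
$\omega_a(P,1/N)\asymp N^{-a}\|D^aP\|$.
\end{proof}

For $1<p<\infty$, put
$[f]_\mu=\|(\sum_j\mu_{2^j}^2|\delta_jf|^2)^{1/2}\|$. Observe that
\begin{equation}\label{lattice}
[f]_\mu^\theta=\bigl\|\bigl(\mu_{2^j}^\theta|\delta_jf|^\theta\bigr)_j
\bigr\|_{L_{p/\theta}(\ell_{2/\theta})}.
\end{equation}
The right side is a norm, since $\theta\le\min(2,p)$.

\begin{lemma}\label{square}
If $1<p<\infty$, $\mu$ is tame and $f$ is a polynomial, then
\[
\omega_a\bigl(M(\mu,\gamma)f,1/N\bigr)\asymp[f]_{\mu\chi_N^a}.
\]
\end{lemma}

\begin{proof}
Put $\tilde\mu=\mu\chi_N^a$ and $F=M(\tilde\mu,\gamma)f$. By Lemma~\ref{real}
and Riesz's theorem, the left side is equivalent to
$\|F-S_NF\|+\|M(1,a)S_NF\|\asymp\|F\|\asymp\|M(\tilde\mu,0)f\|$. The sequence
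equal to $\tilde\mu_{|k|}/\tilde\mu_{2^j}$ for $2^j\le|k|<2^{j+1}$ and its
reciprocal satisfy Marcinkiewicz's condition uniformly in $N$. Hence
$\|F\|\asymp\|\sum_j\tilde\mu_{2^j}\delta_jf\|\asymp[f]_{\tilde\mu}$.
\end{proof}

For a tame $\mu$, a \emph{gauge} of $M(\mu,\gamma)$ is one of the following
sequences $v$:
\begin{itemize}
\item[(i)] $v_k=\mu_k/k$, which is always allowed;
\item[(ii)] $v_k=|\triangle\mu_k|$, which is allowed if $\gamma\in2\mathbb Z$
and $\mu$ is monotone and either convex or concave.
\end{itemize}

\begin{lemma}\label{abel}
Let $p=1$ or $\infty$, let $a,b>0$, and let $\mu$ be tame. Let $v$ and $v'$ be
gauges of $M=M(\mu,\gamma)$ and $M'=M(k^{a-b}\mu_k,\gamma+a-b)$ respectively.
If $f$ is a polynomial, $w$ is a $b$-majorant and $\omega_b(f,t)\le w(t)$ on
$(0,1]$, then
\[
\omega_a(Mf,1/N)\lesssim N^{-a}\sum_{\nu<N}v'_\nu\nu^bw(\tfrac1\nu)
+\mu_Nw(\tfrac1N)+\sum_{\nu>N}v_\nu w(\tfrac1\nu).
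\]
\end{lemma}

\begin{proof}
Let $m$ be the symbol of $M$, and put
\[
c_j=\mu_{2^j}\cos\frac{\pi\gamma}2,\qquad
d_j=\sum_{2^{j-4}\le\nu\le2^{j+2}}v_\nu.
\]
For $j\ge1$ and $2^{j-3}<|k|<2^{j+1}$, we have
\begin{equation}\label{osc}
|m(k)-c_j|+|c_j-c_{j-1}|+2^j|\triangle\mu_{|k|}|\lesssim d_j.
\end{equation}
For gauge (i), this holds because $d_j\asymp\mu_{2^j}$. For gauge (ii), the
first two terms are bounded by the variation of $\mu$. The third is bounded
because $v$ is monotone, so that $kv_k\le2\sum_{k/2\le\nu\le2k}v_\nu$.

Take any polynomial $g$, and put $r_j=V_{2^j}f-g$. The function
$\zeta_j(k)=\eta(k/2^{j+1})-\eta(k/2^{j-2})$ equals $1$ on the spectrum of
$r_j-r_{j-1}$ and vanishes outside the range of \eqref{osc}.
Lemma~\ref{bern}, applied to $(m-c_j)\zeta_j$, gives
$\|(M-c_j)(r_j-r_{j-1})\|\lesssim d_j\|r_j-r_{j-1}\|$. For $0\le n\le l$,
summation by parts gives
\[
M(r_l-r_n)=c_lr_l-c_nr_n+\sum_{j=n+1}^l
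\bigl\{(M-c_j)(r_j-r_{j-1})-(c_j-c_{j-1})r_{j-1}\bigr\}.
\]
Consequently,
\begin{equation}\label{parts}
\|M(V_{2^l}-V_{2^n})f\|\lesssim\mu_{2^l}\|r_l\|+\mu_{2^n}\|r_n\|
+\sum_{j=n+1}^ld_j\bigl(\|r_j\|+\|r_{j-1}\|\bigr).
\end{equation}

Let $2^n\le N<2^{n+1}$. We use \eqref{parts} twice. First take $g=f$, and $l$
so large that $r_l=0$. By \eqref{re}, $\|r_j\|\lesssim w(2^{-j})$, and so
\[
\|Mf-V_{2^n}Mf\|\lesssim\mu_Nw(1/N)+\sum_{j>n}d_jw(2^{-j}).
\]
Next note that $D^aM=M'D^b$. Apply \eqref{parts} to $M'$ and $D^bf$, with
$g=0$, between the indices $0$ and $n$. Now $r_0=0$, and
$\|r_j\|\lesssim2^{jb}w(2^{-j})$ by \eqref{re}. With $d'_j$ formed from $v'$,
we get
\begin{equation}\label{low}
\|D^aV_{2^n}Mf\|\lesssim N^a\mu_Nw(1/N)+\sum_{j=1}^nd'_j2^{jb}w(2^{-j}).
\end{equation}
Insert these two bounds into \eqref{re} for $\omega_a(Mf,2^{-n})$. Each $\nu$
occurs in at most seven of the sums $d_j$, and $w(1/\nu)\asymp w(2^{-j})$ when
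it does; the same applies to $d'_j$. We obtain the assertion with sums over
$\nu\le4N$ and $\nu\ge N/16$. The extra terms contribute
$\lesssim\mu_Nw(1/N)$, because $v_\nu\lesssim\mu_\nu/\nu$ and
$v'_\nu\lesssim\nu^{a-b-1}\mu_\nu$.
\end{proof}

\begin{center}\bf Proof of sufficiency\end{center}

We first prove two estimates for polynomials $f$:
\begin{align}
\omega_s(f,\cdot)\le w\ \text{on }(0,1]&\implies
\omega_\alpha(Tf,1/N)\lesssim\Omega_N[w],\label{D}\\
\omega_\alpha(Tf,\cdot)\le w\ \text{on }(0,1]&\implies
\omega_s(f,1/N)\lesssim w(1/N)/\lambda_N.\label{I}
\end{align}
In \eqref{D}, $w$ is any $s$-majorant; for \eqref{1} and \eqref{5} only $N=1$
is needed. In \eqref{I}, $w\equiv1$ for \eqref{3} and \eqref{7}, and
$w=\varphi$ for \eqref{4} and \eqref{8}.

\smallskip\noindent
{\bf I.} Let $1<p<\infty$. By Lemma~\ref{square}, Lemma~\ref{weights} and the
triangle inequality in \eqref{lattice},
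\[
\omega_\alpha(Tf,1/N)^\theta\asymp[f]_{\lambda\chi_N^\alpha}^\theta
\lesssim\sum_\nu y_{N,\nu}[f]_{\chi_\nu^s}^\theta
\asymp\sum_\nu y_{N,\nu}\,\omega_s(f,1/\nu)^\theta.
\]
This proves \eqref{D}. Estimate \eqref{I} follows from Lemma~\ref{square} and
the inequality $\lambda_N\chi_N(k)^s\le\lambda_k\chi_N(k)^\alpha$.

\smallskip\noindent
{\bf II.} Let $p=1$ or $\infty$. For \eqref{D}, apply Lemma~\ref{abel} with
$M=T$, $a=\alpha$ and $b=s$, so that $M'=M(k^{-r}\lambda_k,\beta-r)$. Take $v$
of type (ii) if $\beta\in2\mathbb Z$, and of type (i) otherwise. Then
$v_\nu\le y_{N,\nu}$ for $\nu>N$. This settles $N=1$, where the first sum is
empty. Under the hypotheses of \eqref{6}, take $v'$ of type (ii) if $r=\rho$,
and of type (i) if $r>\rho$. In both cases
$v'_\nu\lesssim\triangle(\nu^{-r}\lambda_\nu)$, since for $r>\rho$
\[
\triangle(\nu^{-r}\lambda_\nu)\ge
\nu^{-r}\lambda_\nu\bigl(1-(1+1/\nu)^{\rho-r}\bigr)
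\gtrsim\nu^{-r-1}\lambda_\nu.
\]
Thus \eqref{D} holds.

For \eqref{I}, apply Lemma~\ref{abel} to the polynomial $Tf$ with
$M=M(1/\lambda,-\beta)$, $a=s$ and $b=\alpha$. Then $MTf=f-\hat f(0)$ and
$M'=M(k^r/\lambda_k,r-\beta)$. Choose the type of $v$ as before. By
telescoping or by hypothesis, $\sum_{\nu>N}v_\nu\lesssim1/\lambda_N$, so only
the first sum remains to be estimated. Recall that $\nu^\rho/\lambda_\nu$ is
non-decreasing. For \eqref{7}, take $v'$ of type (i). The first sum is then
\[
N^{-s}\sum_{\nu<N}\nu^{s-1}/\lambda_\nu\lesssim1/\lambda_N.
\]
For \eqref{8}, take $v'$ of type (ii) if $r=\rho$, and of type (i) if
$r>\rho$. In both cases $\sum_{\nu<N}v'_\nu\lesssim N^r/\lambda_N$. Since
$\nu^\alpha w(1/\nu)\le N^\alpha w(1/N)$ for $\nu<N$, estimate \eqref{I}
follows.

\smallskip\noindent
{\sf Passage to the limit.}
Let $f\in H_s^p[\omega]$ and $\Omega_1[\omega]<\infty$. We may assume that
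$\omega_s(f,\cdot)\le\omega$ on $(0,1]$. The polynomial $P=V_Lf-V_{L'}f$
satisfies $\omega_s(P,\cdot)\lesssim\min(\omega,\|P\|)$. By \eqref{re} and
\eqref{D} with $N=1$, and by dominated convergence,
\[
\|TP\|\lesssim\omega_\alpha(TP,1)\lesssim\Omega_1[\min(\omega,\|P\|)]\to0
\qquad(L,L'\to\infty).
\]
So $TV_Lf$ converges in $L_p$, and comparison of Fourier coefficients shows
that the limit is $Tf$. This proves sufficiency in \eqref{1} and \eqref{5}.

Finally, apply \eqref{D} or \eqref{I} to $V_Lf$ and let $L\to\infty$. Since
the $V_L$ are uniformly bounded and commute with $T$ and $\Delta_h^a$, both
estimates extend to all $f\in W_p^{\lambda,\beta}$. It suffices to compare a
modulus with a majorant at the points $1/N$. Hence \eqref{D} gives
sufficiency in \eqref{2} and \eqref{6}, and \eqref{I} gives it in \eqref{3},
\eqref{4}, \eqref{7} and \eqref{8}.\qed

\section{Necessity in Theorem 1}

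Throughout this section $1\le p\le\infty$, and no convexity is assumed.

\begin{lemma}\label{atoms}
For $\omega\in\Phi_s$ there are numbers $x_j\ge0$ such that
\[
\omega(t)^\theta\asymp\sum_{j\ge0}x_j^\theta\min(1,2^jt)^{s\theta},
\qquad0<t\le1.
\]
\end{lemma}

\begin{proof}
Define $W$ by $W(t^{s\theta})=\omega(t)^\theta$, so that $W\in\Phi_1$. The
function $U(u)=\inf_{0<z\le1}W(z)(1+u/z)$ is concave and non-decreasing, and
$W\le U\le2W$ on $(0,1]$. Let $u_j=2^{-js\theta}$, let $\tau_j$ be the slope
of the chord of $U$ over $[u_{j+1},u_j]$, and put $\tau_{-1}=0$. The sequence
$\tau_j$ is non-decreasing, and $U(+0)=0$. Hence
\[
U(u_i)=\sum_{j\ge i}\tau_j(u_j-u_{j+1})
=\sum_{j\ge0}(\tau_j-\tau_{j-1})\min(u_i,u_j).
\]
With $x_j^\theta=(\tau_j-\tau_{j-1})u_j$, this is the assertion for
$t=2^{-i}$. Between consecutive dyadic points, each side changes by a factor
of at most $2^{s\theta}$.
\end{proof}

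Let $I_j=[2^j,2^{j+1})\cap\mathbb Z$. If $P_j$ are polynomials with spectra in
$I_j$, then
\begin{equation}\label{sum}
\Bigl\|\sum_jP_j\Bigr\|^\theta\lesssim\sum_j\|P_j\|^\theta.
\end{equation}
For $\theta=1$ this is the triangle inequality. Otherwise it follows from the
Littlewood--Paley theorem and \eqref{lattice}.

We need two classical coefficient inequalities. If $1\le p<2$ and $g\in L_p$
has spectrum in $\mathbb N$, then
$\sum k^{p-2}|\hat g(k)|^p\lesssim\|g\|^p$ (Hardy and Littlewood;
\cite[Theorem~6.2]{Du}). If $2\le p\le\infty$ and $g\in L_p$ has spectrum in
$\{2^j\}$, then $\sum|\hat g(k)|^\theta\lesssim\|g\|^\theta$ (Bessel's
inequality for $p<\infty$, and Sidon's theorem \cite[Ch.~VI, \S6]{Z} for
$p=\infty$).

\begin{lemma}\label{blocks}
There are polynomials $e_j$ with spectra in $I_j$ and $\|e_j\|\le1$, and
numbers $b_k\ge0$ with $\sum_{k\in I_j}b_k\gtrsim1$, such that
\[
g\in L_p,\quad g\sim\sum_j\sum_{k\in I_j}z_k\hat e_j(k)e^{ikx}
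\implies\sum_kb_k|z_k|^\theta\lesssim\|g\|^\theta.
\]
\end{lemma}

\begin{proof}
For $p\ge2$, take $e_j=e^{i2^jx}$ and $b_k=\hat e_j(k)$, $k\in I_j$. For
$p<2$, put $q=\lceil2^{j-1}\rceil$ and take
\[
e_j=q^{1/p-2}e^{i2^jx}\Bigl(\sum_{l=0}^{q-1}e^{ilx}\Bigr)^2,\qquad
b_k=k^{p-2}\hat e_j(k)^p\quad(k\in I_j).
\]
The squared sum has norm $q$ in $L_1$ and $q^2$ in $L_\infty$, so
$\|e_j\|\le1$. The coefficients of $e_j$ are non-negative, their sum is
$q^{1/p}$, and fewer than $2q$ of them are non-zero. By H\"older's inequality,
$\sum_{k\in I_j}b_k\gtrsim q^{p-2}\cdot q\cdot q^{1-p}=1$. In both cases the
implication is the coefficient inequality quoted above.
\end{proof}

\begin{center}\bf Proof of necessity\end{center}

Suppose that $H_s^p[\omega]\subset W_p^{\lambda,\beta}$, as is the case under
each of the embeddings \eqref{1}, \eqref{2}, \eqref{5} and \eqref{6}. Take
$x_j$ from Lemma~\ref{atoms}, and note that $\sum x_j^\theta<\infty$. Insert
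this expansion into $\Omega_N[\omega]$, interchange the sums and use
Lemma~\ref{weights} with $k=2^j$. We obtain
\begin{equation}\label{split}
\Omega_N[\omega]^\theta\asymp
\sum_j\bigl(x_j\lambda_{2^j}\chi_N(2^j)^\alpha\bigr)^\theta
+\kappa\sum_{\nu>N}\frac{\lambda_\nu}\nu\sum_{2^j\ge\nu}x_j
=:J_1+\kappa J_2.
\end{equation}

\noindent{\sf Step 1: the term $J_1$.}
By \eqref{sum}, the series $f_1=\sum_jx_je_j$ converges in $L_p$. By
\eqref{sum} and \eqref{poly},
\[
\|\Delta_h^sf_1\|^\theta\lesssim\sum_jx_j^\theta\min(1,2^j|h|)^{s\theta}
\asymp\omega(|h|)^\theta,\qquad0<|h|\le1.
\]
Thus $f_1\in H_s^p[\omega]$, and so $Tf_1\in L_p$. Lemma~\ref{blocks}, applied
to $g=\Delta_h^\alpha Tf_1$, gives
\[
\sum_jx_j^\theta\sum_{k\in I_j}b_k\lambda_k^\theta
\,|2\sin(kh/2)|^{\alpha\theta}\lesssim\omega_\alpha(Tf_1,1/N)^\theta,
\qquad0<h\le1/N.
\]
The mean value of $|2\sin(kh/2)|^{\alpha\theta}$ over $0<h\le1/N$ is
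$\asymp\chi_N(k)^{\alpha\theta}$. Averaging in $h$, we get
$J_1\lesssim\omega_\alpha(Tf_1,1/N)^\theta$.

\smallskip\noindent{\sf Step 2: the term $J_2$.}
This is needed only if $\kappa=1$, that is, if $p\in\{1,\infty\}$ and
$\sin(\pi\beta/2)\ne0$. Put
\[
G=\sum_jx_j\sum_k\eta(k/2^{j+1})e^{ikx},\qquad
\sigma(x)=\sum_{k\ge1}\frac{\sin kx}k.
\]
By Lemma~\ref{bern}, the first series converges in $L_1$, and by \eqref{poly}
we have $\|\Delta_h^sG\|_1\lesssim\omega(|h|)$. The function $G$ is even, and
$\hat G(k)\ge\sum_{2^j\ge k}x_j$ for $k\ge1$. Since $\sigma$ is bounded,
convolution with $\sigma$ maps $L_1$ boundedly into $C$. It also commutes with
$T$ and with differences.

Let $f_2=G$ for $p=1$, and $f_2=G*\sigma$ for $p=\infty$. In both cases
$f_2\in H_s^p[\omega]$, so $Tf_2\in L_p$. Therefore
\[
g=T(G*\sigma)\sim\sum_{k\ge1}\frac{\lambda_k\hat G(k)}k
\sin\Bigl(kx+\frac{\pi\beta}2\Bigr)
\]
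is continuous, and $\omega_\alpha(g,t)_\infty\lesssim\omega_\alpha(Tf_2,t)_p$.
For $L>N$,
\[
(V_Lg-V_Ng)(0)=\sin\frac{\pi\beta}2\sum_{k\ge1}
\bigl(\eta(k/L)-\eta(k/N)\bigr)\frac{\lambda_k\hat G(k)}k,
\]
and all terms of the sum are non-negative. Letting $L\to\infty$ and using
\eqref{re}, we get $J_2\lesssim\|g-V_Ng\|_\infty\lesssim
\omega_\alpha(Tf_2,1/N)$.

\smallskip
By \eqref{split}, we have found $f_1,f_2\in H_s^p[\omega]$, independent of
$N$, such that
\begin{equation}\label{lower}
\Omega_N[\omega]\lesssim\omega_\alpha(Tf_1,1/N)
+\kappa\,\omega_\alpha(Tf_2,1/N),\qquad N\ge1
\end{equation}
(put $f_2=0$ if $\kappa=0$). The right side is finite, which proves necessity
in \eqref{1} and \eqref{5}. Under the embedding \eqref{2} or \eqref{6}, it is
$O(\varphi(1/N))$, which proves necessity in these statements as well.

\smallskip\noindent{\sf Step 3: the reverse embeddings.}
Let $w\equiv1$ for \eqref{3} and \eqref{7}, and $w=\varphi$ for \eqref{4} and
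\eqref{8}. If the condition fails, there are $n_1<n_2<\cdots$ with
$w(1/n_l)/\lambda_{n_l}\ge4^l\omega(1/n_l)$. Put
\[
f_3=\sum_{l\ge1}2^{-l}\,\frac{w(1/n_l)}{\lambda_{n_l}}\,e^{in_lx}.
\]
The series for $f_3$ and $Tf_3$ converge absolutely, and
\[
\|\Delta_h^\alpha Tf_3\|\lesssim
\sum_l2^{-l}w(1/n_l)\min(1,n_l|h|)^\alpha\le w(|h|).
\]
So $f_3$ belongs to the class on the left of the embedding. On the other hand,
\[
\omega_s(f_3,1/n_l)\ge(2\sin\tfrac12)^s\,|\hat f_3(n_l)|
\gtrsim2^l\omega(1/n_l),
\]
so $f_3\notin H_s^p[\omega]$. This completes the proof of
Theorem~\ref{main}.\qed

\section{A corollary. Steps of both signs}

Estimates \eqref{D} and \eqref{lower} give the following quantitative form of
the criterion.

\begin{con}
Under the hypotheses of \eqref{2} or \eqref{6}, if $\Omega_1[\omega]<\infty$,
then
\[
\sup\bigl\{\omega_\alpha(Tf,1/N):\ \omega_s(f,\cdot)\le\omega
\text{ on }(0,1]\bigr\}\asymp\Omega_N[\omega],
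\]
with constants independent of $N$ and $\omega$.
\end{con}

\begin{center}\bf Proof of Theorem \ref{both}\end{center}

\noindent{\sf Necessity.}
In Section~4, the upper bounds for the test functions hold for both signs of
$h$, and the lower bounds use only $h>0$. So that proof applies unchanged.

\smallskip\noindent{\sf Sufficiency.}
Put $D_-^a=M(k^a,-a)$. Applying \eqref{re} to $f(x)$ and to $f(-x)$, we get
\begin{equation}\label{re2}
\omega_a^*(f,1/N)\asymp\|f-V_Nf\|
+N^{-a}\bigl(\|D^aV_Nf\|+\|D_-^aV_Nf\|\bigr);
\end{equation}
compare the realization by directional derivatives in \cite[\S1.3]{KT}. Since
$D_-^a=M(1,-2a)D^a$, the two moduli are equivalent if $1<p<\infty$ or
$a\in\mathbb N$. This settles Part~I.

For Part~II we need Lemma~\ref{abel} with $\omega_a^*$ and $\omega_b^*$. By
\eqref{re2}, it is enough to prove \eqref{low} with $D_-^a$ in place of $D^a$.
This can be done in each of the following cases.
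\begin{itemize}
\item If $a\in\mathbb N$, then $D_-^a=\pm D^a$.
\item If $v'$ is of type (i), use the factorization
$D_-^aM=M(k^{a-b}\mu_k,\gamma-a-b)D^b$. This gauge does not depend on the
phase, so the proof of \eqref{low} applies.
\item If $b\notin\mathbb N$, use $D_-^aM=M'Q$ with $Q=M(k^b,b-2a)$. Since
$\sin\pi b\ne0$, the operator $Q$ is a linear combination of $D^b$ and
$D_-^b$. Hence $\|V_{2^j}Qf\|\lesssim2^{jb}w(2^{-j})$ by \eqref{re2}, and the
proof of \eqref{low} applies with $Qf$ in place of $D^bf$.
\end{itemize}
There remains the case $a\notin\mathbb N$, $b\in\mathbb N$ with $v'$ of type
(ii). Such a gauge was used only for $\beta-\rho\in2\mathbb Z$: in \eqref{6}
with $(a,b)=(\alpha,\alpha+\rho)$, and in \eqref{8} with
$(a,b)=(\alpha+\rho,\alpha)$. These are the two stated exceptions.

\smallskip\noindent{\sf Counterexamples.}
Let $B_a\sim\sum_{k\ge1}k^{-a}\cos(kx-\pi a/2)$. By Lemma~\ref{bern},
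\[
\|(V_{2N}-V_N)B_a\|_1\lesssim N^{-a},\qquad\|D^aV_NB_a\|_1\lesssim1.
\]
Hence $B_a\in L_1$, and $\omega_a(B_a,t)_1=O(t^a)$ by \eqref{re}. Put
$F_a=B_a$ for $p=1$ and $F_a=B_a*\sigma$ for $p=\infty$. Then
$\omega_a(F_a,t)=O(t^a)$ in both cases. By \eqref{re2}, however,
\[
N^a\omega_a^*(F_a,1/N)\gtrsim N^a\omega_a^*(B_a*\sigma,1/N)_\infty
\gtrsim|D_-^aV_N(B_a*\sigma)(0)|
=\frac{|\sin\pi a|}2\sum_{k\ge1}\frac{\eta(k/N)}k.
\]
The last sum is unbounded. Thus $\omega_a^*(F_a,t)=O(t^a)$ if and only if
$a\in\mathbb N$.

Now let exactly one of $\alpha$ and $\alpha+\rho$ be an integer, so that
$\rho>0$. Take
\[
\lambda_n=n^\rho,\qquad\beta=\rho,\qquad
\omega(t)=t^{\alpha+\rho},\qquad\varphi(t)=t^\alpha.
\]
All hypotheses of Part~II hold. The conditions in \eqref{6} and \eqref{8} also
hold, since $\Omega_N[\omega]\asymp N^{-\alpha}$ and
$\varphi(1/n)/\lambda_n=\omega(1/n)$. But $TF_{\alpha+\rho}=F_\alpha$.
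Therefore $F_{\alpha+\rho}$ violates the embedding \eqref{6} if
$\alpha+\rho\in\mathbb N$, and the embedding \eqref{8} if
$\alpha\in\mathbb N$.\qed

\section{Remarks}

1. The proof uses less than Theorem~\ref{main} assumes. The convexity
conditions on $\lambda$ and $1/\lambda$ are needed only for
$\beta\in2\mathbb Z$. Those on $n^{-r}\lambda_n$ and $n^r/\lambda_n$ are needed
only for $r=\rho$, and in \eqref{6} concavity would serve equally well.

\smallskip\noindent
2. For $r>\rho$, the value of $\beta-\rho$ was never used. So \eqref{6} and
\eqref{8} hold with any $r>\rho$, for all $\beta$ and for both moduli. This
gives a valid substitute in the exceptional cases of Theorem~\ref{both}.

\end{document}
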